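\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\hlam{\hat\lambda}
\def\hxi{\hat\xi}
\def\hzeta{\hat\zeta}
\def\htheta{\hat\theta}
\def\btheta{\boldsymbol{\theta}}
\def\hbtheta{\hat{\btheta}}
\def\bX{\boldsymbol{X}}
\def\bZ{\boldsymbol{Z}}
\def\scrR{\mathscr{R}}
\def\scrC{\mathscr{C}}
\def\calE{\mathcal{E}}
\def\real{\mathbb{R}}
\def\sgn{\mathrm{sgn}}
\def\brho{\bar\rho}
\newcommand{\pf}[1]{\bigskip\noindent\textsc{Proof of #1.}}
\newcommand{\step}[1]{\medskip\textsc{Step #1.}}
\newcommand{\qed}{\hfill$\square$}

\begin{document}

\begin{center}
{\bf\large FDR THRESHOLDING UNDER $\ell_q$ LOSS\\[2pt]
AND THE EXACT RANGE OF ADAPTIVE MINIMAXITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
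\end{center}

\begin{abstract}
How far does adaptive minimaxity, with the exact constant, extend in the Gaussian
sequence model? Jiang and Zhang established it for smooth FDR threshold estimators
in $\ell_p$ balls under the squared loss, and left open the hard threshold estimator
and the $\ell_q$ loss with $q>2$. We settle both cases through an oracle inequality
valid for every $0<q<\infty$. Smooth thresholding at any nominal FDR level, and hard
thresholding at a nominal level at most $1/2$, are adaptive minimax when the minimax
risk is between $n^{-o(1)}$ and $o(n)$, after an infinitesimal inflation of the
threshold. For $q\ge1$ this holds simultaneously in all solid, permutation invariant
parameter sets. Strong ratio optimality of FDR soft thresholding holds in the same
range. We also find the exact maximum risk of Benjamini--Hochberg hard thresholding in
all small $\ell_0$ balls, and prove adaptive minimaxity of the $2k\log(n/k)$ penalty
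for every $q$. Finally, we remove the sparsity assumption and identify the limit of
adaptation. Given $0<b_n\le1$, some estimator is asymptotically minimax in all solid,
permutation invariant sets with minimax risk at least $b_n$ if and only if $q\ge1$ and
$b_n=n^{-o(1)}$.
\end{abstract}

\section{Introduction}

Suppose that we observe $\bX=\btheta+\bZ$ with $\bZ\sim N(0,\boldsymbol I_n)$ and
estimate $\btheta\in\real^n$ under the $\ell_q$ loss
$\|\hbtheta-\btheta\|_q^q=\sum_i|\htheta_i-\theta_i|^q$. If $\btheta$ lies in a small
$\ell_p$ ball with $p<q$, thresholding at a level determined by the ball attains the
minimax risk to first order \cite{DJ94,J94,Z12}. The ball is seldom known, so one would
like a level chosen from the data to do equally well, constant factor included.

Abramovich, Benjamini, Donoho and Johnstone \cite{ABDJ} showed that the false discovery
rate (FDR) rule of Benjamini and Hochberg \cite{BH} provides such a level. Their hard
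threshold estimator is adaptive minimax for $p<q\le2$ if the nominal FDR level is at
most $1/2$ and the $p$-th power of the standardized radius is between $(\log n)^5/n$
and $n^{-c}$. They conjectured the same for least squares with the penalty
$2k\log(n/k)$, and Wu and Zhou \cite{WZ} proved this for the squared loss. Also for the
squared loss, exact adaptive minimaxity is known for SLOPE in $\ell_0$ balls \cite{SC},
and for general empirical Bayes in sparse and dense $\ell_p$ balls when the risk exceeds
a power of $\log n$ \cite{JZ09}. Optimal rates are attained in \cite{BM,JS}. For balls
of more general symmetric norms, Neykov \cite{N26} gives an efficient estimator that is
minimax up to logarithmic factors.

The work closest to ours is that of Jiang and Zhang \cite{JZ13}. For $q=2$ and
threshold functions with Lipschitz constant less than $2$, they proved adaptive
minimaxity in $\ell_p$ balls with minimax risk between $n^{-o(1)}$ and $o(n)$. They
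derived it from a stronger property, ratio optimality relative to the best soft
threshold level for the true $\btheta$. Their proof rests on Gaussian concentration for
Lipschitz functions, and they left open whether it extends to hard thresholding or to
$q>2$. Two further questions are natural. Does the shape of the $\ell_p$ ball matter?
Are the two ends of the risk range intrinsic to the problem?

We answer all of these questions. The results are expressed through one quantity,
\begin{equation}\label{rho}
\rho(\btheta)=\sum_{k=1}^n\big(|\theta|_{(k)}\wedge\lam_k\big)^q,\qquad
\lam_k=\sqrt{2\log(en/k)},
\end{equation}
where $|\theta|_{(1)}\ge\dots\ge|\theta|_{(n)}$ are the ordered absolute values. It is
a relative of the theoretical complexity in \cite{ABDJ} and of the approximate Bayes
risk in \cite{JZ13}. We show that in the sparse regime $\rho(\btheta)$ is, to first
order, an upper bound for the risk of FDR thresholding and a lower bound for the loss of
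every soft threshold level. For $q\ge1$ it is also a lower bound for the minimax risk
of every solid symmetric set containing $\btheta$. The geometry of $\ell_p$ balls
therefore plays no role. The upper end of the risk range can be removed by switching to
an empirical Bayes estimator for dense signals. The lower end $n^{-o(1)}$ cannot be
improved by any estimator.

Our proof of the upper bound uses no continuity of the threshold function. It counts
true and false discoveries, and it decouples the threshold from each observation by the
leave-one-out device familiar from proofs of FDR control \cite{BY,FZ}.

Section \ref{sec-main} defines the estimators and states the main results. Section
\ref{sec-analysis} collects the ingredients of the analysis, and Section
\ref{sec-oracle} gives the oracle inequality. Section \ref{sec-disc} discusses
limitations. All proofs are in the Appendix.

\section{Main results}\label{sec-main}

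The exponent $q\in(0,\infty)$ is fixed throughout. We write $z$ for a $N(0,1)$ variable,
$\varphi$ and $\Phi$ for its density and distribution function, and $Q(t)=2\Phi(-t)$.
The relations $a_n\approx b_n$, $a_n\ll b_n$ and $a_n\asymp b_n$ mean that $a_n/b_n$
tends to $1$, tends to $0$, and is bounded away from $0$ and $\infty$. The sequences
$M_n\to\infty$ and $\eta_n\to0$ are arbitrary.

\subsection{Threshold estimation by FDR}\label{sub-def}

We allow the nominal FDR level to depend on the fraction of discoveries. Let
$\alpha:(0,1]\to(0,1)$ be nondecreasing with $\alpha(u)/u$ nonincreasing, and put
$\alpha_0=\alpha(0+)$. A constant $\alpha$ gives the Benjamini--Hochberg rule. With
$N(t)=\#\{i:|X_i|\ge t\}$, the step-up level $\hxi$ is defined by
\[
Q(\xi_k)=\frac kn\,\alpha\Big(\frac kn\Big),\qquad
\hat k=\max\{k\le n:N(\xi_k)\ge k\},\qquad \hxi=\xi_{\hat k\vee1},
\]
where $\hat k=0$ if the set is empty. For a constant $A\ge0$, define a step-down level by
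\[
\hat j=\min\{k\le n:N(A+\lam_k)<k\},\qquad \hzeta=A+\lam_{\hat j},
\]
where $\hat j=n$ if the set is empty. We consider any data-driven level $\hlam$ with
\begin{equation}\label{hlam}
\sqrt{1+\delta_{1,n}}\,\hxi\le\hlam\le\sqrt{1+\delta_{2,n}}\,\hzeta,\qquad
0\le\delta_{1,n}\le\delta_{2,n}\to0 .
\end{equation}
If $\xi_k\le A+\lam_{k+1}$ for all $k\le n$, then $\hat j\le\hat k+1$ and hence
$\hxi\le\hzeta$. For constant $\alpha$ this is so when $A^2\ge2\log(1/\alpha)$. In the
same way, the step-down level of \cite{JZ13} with nominal level $\alpha_2$ is at most
$\hzeta$ when $A^2\ge2\log(1/\alpha_2)$. Thus \eqref{hlam} includes all the levels in
Theorems 1--4 of \cite{JZ13}.

Let $s_\lam(x)=\sgn(x)(|x|-\lam)_+$ and $h_\lam(x)=xI\{|x|\ge\lam\}$. We call $\hbtheta$
an \emph{FDR threshold estimator} if each $\htheta_i$ lies between $s_{\hlam}(X_i)$ and
$h_{\hlam}(X_i)$. We distinguish three cases and attach a constant $\Gamma$ and a
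function $\psi$ to each:
\[
\begin{array}{llll}
\text{(S)}&|\htheta_i|\le\kappa(|X_i|-\hlam)_+\text{ for all }i,&\Gamma=1,&\psi(t)=t^{-q}Q(t),\\[3pt]
\text{(H)}&\htheta_i=h_{\hlam}(X_i)\text{ for all }i,&\Gamma=\max\{1,\alpha_0/(1-\alpha_0)\},&\psi(t)=t^{q}Q(t),\\[3pt]
\text{(G)}&\text{no further condition},&\Gamma=1/(1-\alpha_0),&\psi(t)=t^{q}Q(t).
\end{array}
\]
Here $\kappa$ is any finite constant, so (S) contains soft, firm and all the smooth
threshold estimators of \cite{JZ13}. The lower end of our risk range is
\begin{equation}\label{rn}
r_n=n\,\psi\big(\sqrt{1+\delta_{1,n}}\,\xi_1\big).
\end{equation}
For constant $\alpha$,
\begin{equation}\label{rn2}
r_n\asymp(\log n)^{\mp q/2}\big(\sqrt{\log n}/n\big)^{\delta_{1,n}},
\end{equation}
with the minus sign in case (S). In all three cases, a suitable $\delta_{1,n}\to0$
brings $r_n$ below any prescribed sequence $n^{-o(1)}$.

\subsection{Adaptive ratio optimality}

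Our first result compares $\hbtheta$ with an oracle that chooses the soft threshold
level after seeing both $\bX$ and $\btheta$.

\begin{thm}\label{th-ratio}
Let $\hbtheta$ be an FDR threshold estimator. Uniformly in
$M_nr_n\le\rho(\btheta)\le\eta_nn$,
\[
\frac{E_{\btheta}\|\hbtheta-\btheta\|_q^q}
{E_{\btheta}\inf_{\lam\ge0}\|s_\lam(\bX)-\btheta\|_q^q}\le\Gamma+o(1).
\]
For $\hbtheta=s_{\hlam}(\bX)$, the numerator and the denominator are both
$(1+o(1))\rho(\btheta)$.
\end{thm}

The bound holds a fortiori with $\inf_\lam E_{\btheta}$ in the denominator. The
condition $\rho(\btheta)\ll n$ says that the fraction of $|\theta_i|$ above any fixed
positive number tends to zero, which is the sparsity condition of \cite{JZ13}. Also,
$\rho(\btheta)=\|\btheta\|_q^q$ when $\rho(\btheta)<1$. Hence Theorem \ref{th-ratio}
contains Theorems 1--3 of \cite{JZ13}, and it improves them even for soft thresholding
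with $q=2$. There the comparison with $E_{\btheta}\inf_\lam$ requires a risk much larger
than $\log n$, and the comparison with $\inf_\lam E_{\btheta}$ has a lower limit that
exceeds $r_n$ by a factor of order $(\delta_{1,n}\log n+\log\log n)^{1+\delta_{1,n}}$.

\subsection{Adaptive minimaxity in solid symmetric sets}

Call a nonempty $\Theta\subset\real^n$ \emph{solid symmetric} if $\btheta\in\Theta$ and
$|\theta'|_{(k)}\le|\theta|_{(k)}$ for all $k$ imply $\btheta'\in\Theta$. Examples are
the $\ell_0$ balls $\Theta_{0,k}=\{\|\btheta\|_0\le k\}$, the strong and weak $\ell_p$
balls
\[
\Big\{\btheta:n^{-1}\textstyle\sum_i|\theta_i|^p\le a^p\Big\},\qquad
\Big\{\btheta:|\theta|_{(k)}\le a(n/k)^{1/p}\text{ for all }k\Big\},
\]
Lorentz and Orlicz balls, and all unions and intersections of these. The minimax risk is
\[
\scrR(\Theta)=\inf_{\hbtheta}\sup_{\btheta\in\Theta}E_{\btheta}\|\hbtheta-\btheta\|_q^q .
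\]
For $q\ge1$, let $\scrC_n$ be the collection of \emph{all} solid symmetric sets. For
$q<1$, fix $p_0\in(0,q)$ and let $\scrC_n$ consist of the $\ell_0$ balls and the strong
and weak $\ell_p$ balls with $0<p\le p_0$ and arbitrary radius.

\begin{thm}\label{th-minimax}
For $\Theta=\Theta_n\in\scrC_n$, the conditions $\scrR(\Theta)\ll n$ and
$\sup_\Theta\rho(\btheta)\ll n$ are equivalent, and they imply
\begin{equation}\label{formula}
\scrR(\Theta)=(1+o(1))\sup_{\btheta\in\Theta}\rho(\btheta).
\end{equation}
For an FDR threshold estimator, uniformly in $\Theta\in\scrC_n$ with
$M_nr_n\le\scrR(\Theta)\le\eta_nn$,
\begin{equation}\label{adapt}
\sup_{\btheta\in\Theta}E_{\btheta}\|\hbtheta-\btheta\|_q^q\le(\Gamma+o(1))\,\scrR(\Theta).
\end{equation}
\end{thm}

Thus adaptive minimaxity holds in case (S) at every nominal level, in case (H) when
$\alpha_0\le1/2$, and in case (G) when $\alpha_0=0$. The estimator does not depend on
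$q$. Formula \eqref{formula} extends the $\ell_p$ results of \cite{DJ94,J94,Z12}.
Theorem 4 of \cite{JZ13} follows from \eqref{adapt} by taking $q=2$, case (S), and
$\ell_p$ balls.

\subsection{Hard thresholding}

The next theorem shows that neither $\Gamma$ nor $r_n$ can be reduced in case (H).

\begin{thm}\label{th-hard}
Let $\alpha\in(0,1)$ be constant. Uniformly in $1\le k\le\eta_nn$,
\[
\frac{\sup_{\btheta\in\Theta_{0,k}}E_{\btheta}\|h_{\hxi}(\bX)-\btheta\|_q^q}{\scrR(\Theta_{0,k})}
=\max\Big\{1,\frac{\alpha}{1-\alpha}\Big\}+\frac{\alpha}{k(1-\alpha)^2}+o(1).
\]
\end{thm}

The first term was found in \cite{ABDJ} for $q\le2$ and $(\log n)^5\le k\le n^{1-c}$.
By Theorem \ref{th-hard}, uninflated Benjamini--Hochberg hard thresholding is
asymptotically minimax in $\Theta_{0,k}$, $k\ll n$, if and only if $\alpha\le1/2$ and
$k\to\infty$.

A nonconstant $\alpha(\cdot)$ lets us treat penalized least squares. Let $\tilde k$
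minimize
\begin{equation}\label{pen}
\sum_{j>k}|X|_{(j)}^2+2k\log(n/k),\qquad 0\le k\le n/40 ,
\end{equation}
and let $\hbtheta$ keep the $\tilde k$ observations largest in absolute value and set
the others to zero. Some cap on $k$ is needed, since the penalty vanishes at $k=n$.

\begin{cor}\label{cor-pen}
This estimator satisfies \eqref{adapt} with $\Gamma=1$, uniformly in $\Theta\in\scrC_n$
with $M_n(\log n)^{(q-1)/2}\le\scrR(\Theta)\le\eta_nn$. In particular it is adaptive
minimax in $\Theta_{0,k}$ for $1\le k\ll n$.
\end{cor}

For the rule \eqref{pen}, this proves Conjecture 1.2 of \cite{ABDJ} for all the losses
and parameter spaces in its statement. The case $q=2$ of the conjecture is due to
\cite{WZ}.

\subsection{The exact range of adaptation}

We now drop the sparsity assumption and allow arbitrary estimators. Given $0<b_n\le1$,
say that $\hbtheta$ \emph{adapts above $b_n$} if
\begin{equation}\label{full}
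\sup_{\Theta\in\scrC_n:\ \scrR(\Theta)\ge b_n}\
\frac{\sup_{\btheta\in\Theta}E_{\btheta}\|\hbtheta-\btheta\|_q^q}{\scrR(\Theta)}\to1 .
\end{equation}

\begin{thm}\label{th-range}
(i) If $\log(1/b_n)\ll\log n$, some estimator adapts above $b_n$.

(ii) Otherwise no estimator does, even if $\scrC_n$ is reduced to $\ell_0$ and strong
$\ell_p$ balls. More precisely, if $E_{\boldsymbol 0}\|\hbtheta\|_q^q=O(n^{-c})$ with
$c>0$ along a subsequence, then along that subsequence
\[
\sup_{\btheta\in\Theta_{0,1}}E_{\btheta}\|\hbtheta-\btheta\|_q^q
\ge\big((1+c)^{q/2}-o(1)\big)\,\scrR(\Theta_{0,1}).
\]

(iii) If $q<1$ and $\scrC_n$ is enlarged to all solid symmetric sets, no estimator
adapts above $b_n=1$.
\end{thm}

Together, the three parts give the characterization stated in the abstract.

\section{Analysis of the FDR threshold estimator}\label{sec-analysis}

Label the coordinates so that $|\theta_1|\ge\dots\ge|\theta_n|$. Fix
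$0<\eps<(1-\alpha_0)/4$ and put
\[
\mu_i=|\theta_i|\wedge\lam_i,\quad \rho=\sum_i\mu_i^q,\quad \brho=\rho\vee1,\quad
\Lambda=\sqrt{2\log(n/\brho)},\quad \tau=(1-\eps)\Lambda .
\]
The sparse regime is $\Lambda\to\infty$, which forces $n\to\infty$. Statements involving
$\Lambda$ are made for large $\Lambda$, and $o(1)$ refers to $\Lambda\to\infty$,
uniformly in $(n,\btheta)$, unless another limit is specified. The positive constants
$M$ and $c$ may depend on $\eps$, $q$, $\alpha(\cdot)$, $A$ and $\kappa$. The constant
$C$ depends only on $q$ and $\alpha_0$. All three may change from line to line.

\subsection{The benchmark and the soft threshold oracle}

\begin{lem}\label{lm-rho}
(i) If $|\theta_i|\ge\lam_i$, then $\lam_i\ge\Lambda$. Hence
$|\theta_i|\wedge\Lambda\le\mu_i$ for all $i$.

(ii) With $\nu_i=|\theta_i|\wedge\{(1-2\eps)\Lambda\}$, we have $\nu_i\le\mu_i$ and
$\sum_i\nu_i^q\ge(1-C\eps)\rho$.

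(iii) As $n\to\infty$, $\rho\ll n$ if and only if $\sum_i(|\theta_i|\wedge1)^q\ll n$.
\end{lem}

Thus the levels $\lam_k$ in \eqref{rho} may be replaced, to first order, by the single
level $\Lambda$. No soft threshold level does better than this.

\begin{lem}\label{lm-soft}
$E_{\btheta}\big(\rho-\inf_{\lam\ge0}\|s_\lam(\bX)-\btheta\|_q^q\big)_+=o(\rho)$.
\end{lem}

\subsection{Thresholding at a fixed level}

A mean well below the threshold either behaves like zero, or crosses the threshold so
rarely that the cost is negligible compared with its own size.

\begin{lem}\label{lm-fixed}
Let $x=u+z$. As $t\to\infty$, uniformly in $|u|\le(1-\eps)t$,
\begin{align}
P\{|x|\ge t\}&\le(1+o(1))Q(t)+o(t^{-q})(|u|\wedge1)^q,\label{f1}\\
E|z|^qI\{|x|\ge t\}&\le Mt^qQ(t)+o(1)|u|^q,\label{f2}\\
E\big(|u|+\kappa(|x|-t)\big)^qI\{|x|\ge t\}&\le Mt^{-q}Q(t)+o(1)|u|^q.\label{f3}
\end{align}
Moreover, for each $a>1$ there is $M_a<\infty$ such that for all $t\ge0$ and all $u$,
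\begin{equation}\label{f4}
P\{|x|\ge t\}\le aQ(t)+M_a(|u|\wedge1)^q.
\end{equation}
\end{lem}

\subsection{The FDR threshold level}

Split the coordinates into the weak set $W=\{i:|\theta_i|\le(1-\eps)\tau\}$ and its
complement $S$. Subscripts $W$ and $S$ on $N(t)$ and $\rho$ restrict the sums to these
sets. By Lemma \ref{lm-rho} (i),
\begin{equation}\label{WS}
\rho_W=\sum_{i\in W}|\theta_i|^q,\qquad \min_{i\in S}\mu_i\ge(1-\eps)^2\Lambda,\qquad
|S|\Lambda^q\le(1+C\eps)\rho .
\end{equation}
Let $k^+=\max\{k\le n:N(\xi_k)\ge k-1\}$ and $\calE=\{\xi_{k^+}\ge\tau\}$. Since
$k^+\ge\hat k\vee1$, we have $\hxi\ge\tau$ on $\calE$.

\begin{lem}\label{lm-level}
(i) $P_{\btheta}(\calE^c)\le M\exp(-cn^{\eps})$.

(ii) There is a random variable $Y\ge0$ with $P_{\btheta}\{Y>y\}\le Me^{-cy}$ such that,
with $\beta=\alpha_0+\eps$ and $D=\eps\rho/\Lambda^q+Y$,
\begin{equation}\label{count}
N_W(\xi_k)\le\beta k+D,\qquad N_W(\xi_k+\eps^2)\le\eps k+D\qquad\text{whenever }\xi_k\ge\tau .
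\end{equation}
In particular, $k^+\le(1+|S|+D)/(1-\beta)$ on $\calE$.

(iii) There is a random variable $U\ge0$ with $E_{\btheta}U^q\le M$ such that
$|\theta_i|\wedge\hzeta\le\mu_i+U$ for all $i$.
\end{lem}

Parts (i) and (ii) control false discoveries. Part (iii) controls the bias.

\subsection{Comparison with the minimax risk}

\begin{lem}\label{lm-lower}
(i) There is $c_q>0$ such that $\scrR(\Theta)\ge c_q\sum_i(|\theta_i|\wedge1)^q$ for
every solid symmetric $\Theta$ and every $\btheta\in\Theta$.

(ii) Uniformly in $\Theta\in\scrC_n$ and $\btheta\in\Theta$,
$\rho\le(1+o(1))\scrR(\Theta)$ as $\Lambda\to\infty$.
\end{lem}

For dense signals an additive error $o(n)$ is affordable. The following lemma achieves
it by a compound decision argument in the spirit of Robbins \cite{R51}, with no moment
condition on $\btheta$.

\begin{lem}\label{lm-dense}
There are an estimator $\check\btheta$ with $\max_i|\check\theta_i-X_i|\le\log n$ and
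constants $\epsilon_n\to0$ such that, for every solid symmetric $\Theta$ and every
$\btheta\in\Theta$,
\[
E_{\btheta}\big(\|\check\btheta-\btheta\|_q^q-\scrR(\Theta)\big)_+\le\epsilon_nn .
\]
\end{lem}

\section{An oracle inequality}\label{sec-oracle}

The upper bounds in Section \ref{sec-main} rest on the following inequality.

\begin{thm}\label{th-oracle}
Let $\hbtheta$ be an FDR threshold estimator, with $\Gamma$ and $r_n$ as in Section
\ref{sub-def}. For every $\eps>0$ there are $\eta>0$ and $M<\infty$, depending only on
$\eps$, $q$, $\alpha(\cdot)$, $A$, $\kappa$ and the sequence $(\delta_{2,n})$, such that
\[
E_{\btheta}\|\hbtheta-\btheta\|_q^q\le(\Gamma+\eps)\rho(\btheta)+Mr_n
\qquad\text{whenever }\ \rho(\btheta)\vee1\le\eta n .
\]
\end{thm}

The order of the remainder is exact for soft and hard thresholding at
$\hlam=\sqrt{1+\delta_{1,n}}\,\hxi$. Indeed $\hxi\le\xi_1$, so the risk at
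$\btheta=\boldsymbol 0$ is at least the risk for the fixed level
$\sqrt{1+\delta_{1,n}}\,\xi_1$, which is of order $r_n$.

The constant in case (H) has a simple meaning. A missed signal near the threshold costs
about $\Lambda^q$. A detected signal costs almost nothing, but it brings
$\alpha_0/(1-\alpha_0)$ false discoveries on average, each costing about $\Lambda^q$.
In case (S) a false discovery costs only $O(\Lambda^{-q})$, so the nominal level does
not affect the constant.

\section{Discussion}\label{sec-disc}

Our results are of first order. We have not quantified the $o(1)$ terms, whereas the
oracle inequality in \cite{JZ13} gives explicit logarithmic rates for smooth
thresholding with $q=2$ and also admits levels slightly below $\hxi$. The constant in
case (G) is only claimed as an upper bound. The estimator of Lemma \ref{lm-dense}
depends on $q$ and serves as an existence proof, not as a practical proposal.

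The benchmark in Theorem \ref{th-ratio} cannot be replaced by the best hard threshold
level. If $\btheta$ has $k$ very large entries and is otherwise zero, that level has
risk of order $k$. The proof of Theorem \ref{th-hard} shows that Benjamini--Hochberg
hard thresholding then has risk of order $k\lam_k^q$.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We drop the subscript $\btheta$ from $E$ and $P$ when no confusion can arise. We use the
standard facts $Q(t)\le e^{-t^2/2}$ and
\begin{equation}\label{haz}
t\le-Q'(t)/Q(t)\le t+1/t,\qquad t>0 .
\end{equation}
They give $Q(t+x)\le e^{-tx}Q(t)$ for $x\ge0$, and
$Q(t-t^{-2})\approx Q(t)\approx2\varphi(t)/t$ as $t\to\infty$. Since
$n=\brho e^{\Lambda^2/2}$, for large $\Lambda$ we have
\begin{equation}\label{many}
nQ(\tau+1)\ge\brho\,e^{\eps\Lambda^2/2}\ge n^{\eps}.
\end{equation}
Also, as $m/n\to0$,
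\begin{equation}\label{sumlam}
\sum_{k\le m}\lam_k^q\le\int_0^m\{2\log(en/x)\}^{q/2}dx\approx m\{2\log(en/m)\}^{q/2}.
\end{equation}
Finally, let $N'$ be a sum of independent indicators with $EN'\le ak+b$, where
$0\le a\le1$ and $b\ge0$. For $0<\gamma<1$ and $y\ge0$,
\begin{equation}\label{chern}
P\{N'\ge(a+\gamma)k+2b+y\}\le e^{-c(k+y)},\qquad c=c(\gamma)>0 .
\end{equation}
This follows from $Ee^{vN'}\le\exp\{(e^v-1)EN'\}$ with $v>0$ so small that
$e^v-1\le v(1+\gamma/2)$.

\pf{Lemma \ref{lm-rho}}
(i) If $|\theta_i|\ge\lam_i$, then $\mu_j\ge\lam_i\ge1$ for all $j\le i$. Thus
$i\le\rho$ and $\mu_i=\lam_i\ge\Lambda$. Otherwise $\mu_i=|\theta_i|$.

(ii) The inequality $\nu_i\le\mu_i$ follows from (i). If $\mu_i\le(1+\eps)\Lambda$, then
$\nu_i\ge\mu_i(1-2\eps)/(1+\eps)$. There are no other indices if $\rho<1$. If
$\rho\ge1$, the other indices satisfy $\lam_i>(1+\eps)\Lambda$, so that
\[
i\le en\,e^{-(1+\eps)^2\Lambda^2/2}\le e\rho\,e^{-\eps\Lambda^2}.
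\]
By \eqref{sumlam} they contribute $o(\rho)$ to $\sum_i\mu_i^q$.

(iii) Let $m=\sum_i(|\theta_i|\wedge1)^q$. At most $m$ of the $|\theta_i|$ exceed $1$,
so $m\le\rho\le m+\sum_{k\le m}\lam_k^q$. Apply \eqref{sumlam}. \qed

\pf{Lemma \ref{lm-soft}}
Let $\lam\ge\tau$ and $|Z_i|\le\eps\Lambda$. The error $|s_\lam(X_i)-\theta_i|$ is either
$|\theta_i|$ or $|Z_i\pm\lam|\ge(1-2\eps)\Lambda$. So for all $\lam\ge\tau$ the loss is
at least $H=\sum_i\nu_i^qI\{|Z_i|\le\eps\Lambda\}$. By Lemma \ref{lm-rho} (ii),
$H\le\rho$ and $E(\rho-H)\le C\eps\rho$.

Let $\sigma_i=\pm1$ be a sign of $\theta_i$, and let
$N'=\#\{i:\sigma_iZ_i\ge\tau+1\}$. For $\lam<\tau$, each index counted by $N'$ has error
$\sigma_iZ_i-\lam\ge1$, so the loss is at least $N'$. By \eqref{many} and Chebyshev's
inequality, $P\{N'<\rho\}=o(1)$. The expectation in the lemma is therefore at most
$E(\rho-H)+\rho P\{N'<\rho\}\le C\eps\rho$, and $\eps$ is arbitrary. \qed

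\pf{Lemma \ref{lm-fixed}}
Suppose first that $|u|\le t^{-2}$, and let $t'=t-t^{-2}$. Then $|x|\ge t$ implies
$|z|\ge t'$ and $|x|-t\le|z|-t'$. Given $|z|\ge t'$, the overshoot $|z|-t'$ is
stochastically smaller than an exponential variable with mean $1/t'$. Since
$Q(t')\approx Q(t)$, the left sides of \eqref{f1}--\eqref{f3} are bounded by the first
terms on the right.

Suppose next that $t^{-2}<|u|\le(1-\eps)t$. Then $|x|\ge t$ implies $|z|\ge\eps t$ and
$|u|+\kappa(|x|-t)\le(\kappa+1/\eps)|z|$. All three left sides are at most
\[
ME(1+|z|^q)I\{|z|\ge\eps t\}=o(t^{-3q})=o(t^{-q})(|u|\wedge1)^q .
\]

For \eqref{f4}, use \eqref{f1} when $t\ge t_0$ and $|u|\le1$, with $t_0$ large. When
$t\le t_0$ and $|u|$ is small enough, $P\{|x|\ge t\}\le aQ(t)$ by uniform continuity. In
the remaining cases $|u|$ is bounded away from zero, and the bound is trivial. \qed

\pf{Lemma \ref{lm-level}}
(i) Since $\alpha(1)<1$, \eqref{f4} gives $EN(\xi_k)\le ak+M\rho$ for all $k$, with a
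constant $a<1$. If $\xi_k<\tau$, then
$k\ge nQ(\tau)\ge\brho e^{\eps\Lambda^2/2}\ge n^\eps$ by \eqref{many}. For such $k$,
\eqref{chern} with $\gamma=(1-a)/2$ gives $P\{N(\xi_k)\ge k-1\}\le e^{-ck}$. Sum over
$k\ge n^\eps$.

(ii) If $\xi_k\ge\tau$, then $\alpha(1)(k/n)^2\le Q(\xi_k)\le Q(\tau)$. Thus $k/n=o(1)$
and $\alpha(k/n)=\alpha_0+o(1)$. By \eqref{f1} and
$Q(\xi_k+\eps^2)\le e^{-\eps^2\tau}Q(\xi_k)$,
\[
EN_W(\xi_k)\le\Big(\alpha_0+\frac\eps2\Big)k+\frac{\eps\rho}{2\Lambda^q},\qquad
EN_W(\xi_k+\eps^2)\le\frac{\eps k}2+\frac{\eps\rho}{2\Lambda^q}.
\]
Let $Y$ be the smallest nonnegative number for which \eqref{count} holds. Its tail bound
follows from \eqref{chern} with $\gamma=\eps/2$, summed over $k$. On $\calE$ we have
$k^+-1\le N(\xi_{k^+})\le|S|+\beta k^++D$.

(iii) Let $m$ be the largest index with $|\theta_m|\ge\lam_m$. If there is none, take
$U=0$. Otherwise take $U=A+(\lam_{\hat j}-\lam_m)_+$. For $i>m$ we have
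$|\theta_i|=\mu_i$, and for $i\le m$ we have $\hzeta\le\lam_m+U\le\mu_i+U$.

To bound $EU^q$, consider $k<m$ with $d_k=\lam_k-\lam_m\ge1$. Then
$m=k\exp(\lam_md_k+d_k^2/2)$, and $\lam_m\ge\Lambda$ by Lemma \ref{lm-rho} (i). Since
$\Phi(-x)\ge\varphi(x+1)$ for $x\ge0$,
\[
EN(A+\lam_k)\ge m\Phi(-d_k-A)\ge\frac{k}{\sqrt{2\pi}}\,
e^{(\Lambda-A-1)d_k-(A+1)^2/2}\ge16kd_k .
\]
The event $\hat j=k$ implies $N(A+\lam_k)<k$. The Chernoff bound
$P\{N'\le EN'/2\}\le e^{-EN'/8}$ gives $P\{\hat j=k\}\le e^{-2kd_k}\le e^{-k-d_k}$. Hence
\[
E(\lam_{\hat j}-\lam_m)_+^q\le1+\sum_{k\ge1}e^{-k}\sup_{d\ge1}d^qe^{-d}\le M.
\]
\qed

\pf{Theorem \ref{th-oracle}}
It suffices to prove the bound for large $\Lambda$, with $C\eps$ in place of $\eps$.
Write $L_W$ and $L_S$ for the losses on $W$ and $S$. Put
$\omega=\sqrt{1+\delta_{1,n}}$, which is at most $2$ for large $n$. Since $\htheta_i$
lies between $0$ and $X_i$, is within $\hlam$ of $X_i$, and vanishes when $|X_i|<\hlam$,
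\begin{equation}\label{basic}
|\htheta_i-\theta_i|\le|Z_i|+|\theta_i|\wedge\hlam,\qquad
|\htheta_i-\theta_i|^q\le|\theta_i|^q+|Z_i|^qI\{|X_i|\ge\hlam\}.
\end{equation}
We have $\hlam\le M\sqrt{\log n}$. We also have $r_n\ge n^{-M}$, because
$Q(\xi_1)\ge\alpha(1)/n^2$. By Lemma \ref{lm-level} (i) and the Cauchy--Schwarz
inequality, the event $\calE^c$ contributes at most $Mr_n$ to the risk. It remains to
bound $E(L_W+L_S)I_{\calE}$.

\step{1} \emph{Strong coordinates.} By \eqref{basic}, \eqref{hlam} and Lemma
\ref{lm-level} (iii),
\[
|\htheta_i-\theta_i|^q\le\big\{|Z_i|+\sqrt{1+\delta_{2,n}}(\mu_i+U)\big\}^q
\le(1+\eps)\mu_i^q+M(|Z_i|^q+U^q).
\]
In case (H) the term $(1+\eps)\mu_i^q$ can be dropped when $|X_i|\ge\hlam$. Let $\chi=1$
in case (H) and $\chi=0$ otherwise. By \eqref{WS},
\begin{equation}\label{strong}
L_S\le(1+\eps)\rho_S-\chi(1-\eps)^{2q}\Lambda^qN_S(\hlam)+\Delta,
\end{equation}
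where $\Delta\ge0$ and $E\Delta\le M|S|=o(\rho)$.

\step{2} \emph{Weak coordinates.} Define
\begin{equation}\label{loo}
k_i=\max\big\{k\le n:\#\{j\ne i:|X_j|\ge\xi_k\}\ge k-1\big\},\qquad
T_i=\omega(\xi_{k_i}\vee\tau).
\end{equation}
Then $T_i$ is independent of $X_i$, and $\hat k\vee1\le k_i\le k^+$. Thus $\hlam\ge T_i$
on $\calE$. On this event, \eqref{basic} gives
\[
|\htheta_i-\theta_i|^q\le|\theta_i|^q+|Z_i|^qI\{|X_i|\ge T_i\}.
\]
In case (S) the same holds with $|Z_i|$ replaced by $|\theta_i|+\kappa(|X_i|-T_i)$. For
$i\in W$ we have $|\theta_i|\le(1-\eps)T_i$. Condition on $T_i$ and apply \eqref{f2} or
\eqref{f3} to get
\[
EL_WI_{\calE}\le(1+o(1))\rho_W+M\sum_iE\psi(T_i).
\]
On $[\tau,\infty)$ the function $\psi$ is decreasing and at most $1$. Since
$nP(\calE^c)\le Mr_n$,
\begin{equation}\label{weak}
EL_WI_{\calE}\le(1+o(1))\rho_W+MnE\psi(\omega\xi_{k^+})I_{\calE}+Mr_n .
\end{equation}
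Fix a constant $K\ge\eps^{-2}$ with $1+EY\le\eps K$ for all $(n,\btheta)$ with large
$\Lambda$. This is possible by Lemma \ref{lm-level} (ii). Put $m=\rho/\Lambda^q$.

\step{3} \emph{The case $m\le K$.} Here $|S|\le CK$, so $k^+\le M(1+Y)$ on $\calE$. By
\eqref{haz}, for $t\ge\tau$,
\[
-\frac d{dt}\log\psi(\omega t)\le5t\le-5\frac d{dt}\log Q(t).
\]
Also $Q(\xi_k)\le k^2Q(\xi_1)$, since $\alpha(u)/u$ is nonincreasing. Hence
$n\psi(\omega\xi_k)\le k^{10}r_n$ whenever $\xi_k\ge\tau$. The middle term in
\eqref{weak} is then at most $Mr_nE(1+Y)^{10}\le Mr_n$. With \eqref{strong}, the risk is
at most $(1+2\eps)\rho+Mr_n$ in all three cases.

\step{4} \emph{The case $m>K$.} Now
\begin{equation}\label{sizes}
E(1+D)\le2\eps m,\qquad |S|\le Cm,\qquad Ek^+I_{\calE}\le Cm .
\end{equation}
In case (S), $n\psi(\omega\xi_{k^+})\le nQ(\xi_{k^+})\le k^+$ on $\calE$. The middle term
in \eqref{weak} is at most $Mm=o(\rho)$, which finishes this case.

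In cases (H) and (G), we use instead the following consequence of \eqref{basic}:
\begin{equation}\label{weak2}
L_W\le\rho_W+(1+\eps)^q\Lambda^qN_W(\hlam)+\sum_i|Z_i|^qI\{|Z_i|>(1+\eps)\Lambda\}.
\end{equation}
The last sum has mean at most $M\Lambda^q\rho e^{-\eps\Lambda^2}=o(\rho)$. From here on
we work on $\calE$, and $\Delta'$ denotes nonnegative random variables with
$E\Delta'I_{\calE}\le C\eps m$. Let $\gamma_0=\alpha_0/(1-\alpha_0)$. Since
$\hat k\vee1\le1+N(\hxi)$, \eqref{count} gives
\[
N_W(\hxi)\le\beta\{1+N_W(\hxi)+N_S(\hxi)\}+D .
\]
Solving for $N_W(\hxi)$ and using \eqref{sizes}, we obtain
\begin{equation}\label{trade}
N_W(\hlam)\le N_W(\hxi)\le\gamma_0N_S(\hxi)+\Delta'.
\end{equation}
Combining \eqref{strong}, \eqref{weak2} and \eqref{trade} yields
\begin{equation}\label{total}
L_W+L_S\le\rho+\Lambda^q\{N_W(\hlam)-\chi N_S(\hlam)+\Delta'\}.
\end{equation}
In case (G), bound $N_W(\hlam)$ by $\gamma_0|S|+\Delta'$ and use \eqref{WS}. This gives
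the constant $1+\gamma_0=\Gamma$.

In case (H), we claim that
\begin{equation}\label{trade2}
N_W(\hlam)\le\gamma_0N_S(\hlam)+\Delta'.
\end{equation}
If $\hlam>\hxi+\eps^2$, then $N_W(\hlam)\le\eps k^++D$ by \eqref{count}, which suffices
by \eqref{sizes}. If $\hlam\le\hxi+\eps^2$, then
$N_S(\hxi)\le N_S(\hlam)+2\max_jn_j$, where $n_j$ counts the $i\in S$ with
$j\eps^2\le|X_i|<(j+1)\eps^2$. The density of each $|X_i|$ is less than $1$, so
\[
E\max_jn_j\le\Big(E\sum_jn_j^2\Big)^{1/2}\le\big(|S|+\eps^2|S|^2\big)^{1/2}\le C\eps m ,
\]
because $m\ge\eps^{-2}$. Now \eqref{trade} gives \eqref{trade2}. By \eqref{total} and
\eqref{trade2},
\[
L_W+L_S\le\rho+(\gamma_0-1)_+\Lambda^q|S|+\Lambda^q\Delta' .
\]
By \eqref{WS}, this gives the constant $1+(\gamma_0-1)_+=\Gamma$. \qed

\pf{Theorem \ref{th-ratio}}
The numerator is at most $(\Gamma+o(1))\rho$ by Theorem \ref{th-oracle}, and the
denominator is at least $(1-o(1))\rho$ by Lemma \ref{lm-soft}. For soft thresholding,
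$\Gamma=1$ and the denominator does not exceed the numerator. \qed

\pf{Lemma \ref{lm-lower}}
We use priors that are independent across blocks of coordinates, as in \cite{J11}, so
that the Bayes risks of the blocks add.

(i) For all real $d$ and $\nu\ge0$,
$|d-\nu|^q+|d+\nu|^q\ge2(1\wedge2^{q-1})\nu^q$. The minimum of the $N(\nu,1)$ and
$N(-\nu,1)$ densities integrates to $Q(\nu)$. Hence the uniform prior on $\pm\nu$ has
Bayes risk at least
\begin{equation}\label{two}
(1\wedge2^{q-1})Q(\nu)\nu^q .
\end{equation}
Apply this in coordinate $i$ with $\nu=|\theta_i|\wedge1$.

(ii) Consider a block of $\ell$ coordinates, with one mean equal to $\nu$ at a uniformly
distributed position $j^*$ and the other means zero. We claim that for some
$\ell_0=\ell_0(\eps,q)$, its Bayes risk is at least $(1-\eps)^{q+1}\nu^q$ whenever
$\ell\ge\ell_0$ and $0\le\nu\le(1-\eps)\sqrt{2\log\ell}$.

Let $\pi_j\propto e^{\nu X_j}$ be the posterior probability of position $j$. Suppose
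$\pi_j\le\eps^q/2$. Considering $|d|\le\eps\nu$ and $|d|>\eps\nu$ separately, we find
\[
\pi_j|d-\nu|^q+(1-\pi_j)|d|^q\ge\pi_j(1-\eps)^q\nu^q\qquad\text{for all }d .
\]
So the Bayes risk is at least $(1-\eps)^q\nu^qP\{\pi_{j^*}\le\eps^q/2\}$. Now
$1/\pi_{j^*}\ge\#\{j:X_j\ge X_{j^*}\}$. This count tends to infinity in probability as
$\ell\to\infty$, uniformly in $\nu$, because
$X_{j^*}\le(1-\eps/2)\sqrt{2\log\ell}$ with probability tending to one. The claim
follows. We take $\ell_0\ge2$, so that it covers all $\nu\le\eps$.

Let $\nu_i$ be as in Lemma \ref{lm-rho}, and put
\[
J=\#\{i:\nu_i>\eps\}\le\rho/\eps^q,\qquad \ell=\lfloor\eps^{q+1}n/\brho\rfloor .
\]
Then $J\ell\le\eps n$, and $\nu_i\le(1-\eps)\sqrt{2\log\ell}$ for large $\Lambda$. Give
each of $\nu_1,\dots,\nu_J$ its own block of length $\ell$.

If $q\ge1$, put independent random signs times $\nu_{J+1},\nu_{J+2},\dots$ in the
remaining coordinates. This prior is supported on $\Theta$. It omits at most $\eps n$ of
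the smallest $\nu_i$, which carry at most a fraction $\eps$ of $\sum_i\nu_i^q$. By the
claim, \eqref{two} and Lemma \ref{lm-rho} (ii), $\scrR(\Theta)\ge(1-C\eps)\rho$.

If $q<1$, let $\eta=1/(2\ell_0)$. Give each $\nu_i$ with $J<i\le\eta n$ its own block of
length $\ell_0$, and set all other means to zero. This yields
\[
\scrR(\Theta)\ge(1-C\eps)\rho-\sum_{i>\eta n}|\theta_i|^q .
\]
By passing to subsequences we may assume $\scrR(\Theta)\ll n$, since otherwise the
assertion is trivial. We show that the last sum is $o(\scrR(\Theta))$. If
$\Theta=\Theta_{0,k}$, then $k\ll n$ by (i), and the sum vanishes. If $p>0$, fix
$0<\gamma<\eta/2$, and let $m=\lceil\gamma n\rceil$ and $v=a(n/m)^{1/p}$. The ball
contains the vector with $m$ entries $v$ and the rest zero. By (i), eventually $v\le1$
and $\scrR(\Theta)\ge c_qmv^q$. For $i>\eta n$ we have
$|\theta_i|\le a\eta^{-1/p}\le v\{m/(\eta n)\}^{1/p_0}$. Thus
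\[
\sum_{i>\eta n}|\theta_i|^q\le c_q^{-1}\eta^{-q/p_0}(m/n)^{q/p_0-1}\scrR(\Theta).
\]
Since $q>p_0$ and $\gamma$ is arbitrary, the proof is complete. \qed

\pf{Theorem \ref{th-minimax}}
If $\scrR(\Theta)\ll n$, then $\sup_\Theta\rho\ll n$ by Lemma \ref{lm-lower} (i) and
Lemma \ref{lm-rho} (iii). Now suppose $\sup_\Theta\rho\ll n$. Lemma \ref{lm-lower} (ii)
gives the lower bound in \eqref{formula}. If $\sup_\Theta\rho<1$, the zero estimator
gives the upper bound. Otherwise apply Theorem \ref{th-oracle} to $s_{\hxi}(\bX)$ with
constant $\alpha$, for which $r_n\to0$. This proves \eqref{formula} and the equivalence.
Inequality \eqref{adapt} follows from \eqref{formula} and Theorem \ref{th-oracle}. \qed

\pf{Theorem \ref{th-hard}}
By \eqref{formula} and \eqref{sumlam}, $\scrR(\Theta_{0,k})\approx k\lam_k^q$. Passing to
subsequences, we may assume that $k$ is fixed or that $k\to\infty$. Let $\theta_i=0$ for
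$i>k$, and let $V$ count the $i>k$ with $|X_i|\ge\hxi$. For $0\le t\le k$, let $V_t$ be
the value of $V$ when the first $k$ observations are replaced by $t$ infinite values and
$k-t$ zeros. Then $V_0\le V\le V_k$, and $(V_t)$ is independent of $X_1,\dots,X_k$. Put
$\gamma_0=\alpha/(1-\alpha)$.

We first compute $EV_t$; formulas of this kind are due to Finner and Roters
\cite{FR01,FR02}. Let $v(t,m)$ be the expected number of rejected noise coordinates when
$t$ observations are infinite, $m$ are $N(0,1)$ and the rest are zero. With $k_i$ as in
\eqref{loo}, coordinate $i$ is rejected if and only if $|X_i|\ge\xi_{k_i}$. Moreover,
$k_i$ is the number of rejections when $X_i$ is replaced by $\infty$. Hence
\[
v(t,m)=\frac{\alpha m}{n}\{t+1+v(t+1,m-1)\}.
\]
Iterating, and using $k\ll n$, we get uniformly in $t\le k$
\begin{equation}\label{EV}
EV_t=\sum_{j=1}^{n-k}(t+j)\alpha^j\prod_{l=0}^{j-1}\frac{n-k-l}{n}
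\approx\gamma_0t+\frac{\alpha}{(1-\alpha)^2}.
\end{equation}

\emph{Lower bound.} On $\Theta_{0,k}$ we have $\Lambda\ge(1-o(1))\lam_k$. By Lemma
\ref{lm-level} (i), $\hxi\ge(1-2\eps)\lam_k$ outside an event of probability $o(1/n)$.
The last $n-k$ coordinates therefore have risk at least
$(1-2\eps)^q\lam_k^q(EV-o(1))$. Sending the first $k$ means to infinity shows that the
maximum risk is at least $(1-o(1))\lam_k^qEV_k$. If $k\to\infty$, then
$r_n\asymp\lam_1^q\ll k\lam_k^q$. This lower bound, the trivial lower bound
$\scrR(\Theta_{0,k})$, and \eqref{adapt} then prove the theorem.

Now let $k$ be fixed. If the first $k$ means equal $(1-3\eps)\lam_k$, they are all
estimated by zero with probability tending to one. So the maximum risk is also at least
$(1-o(1))\lam_k^q(k+EV_0)$. By \eqref{EV}, the two lower bounds give the asserted value.

\emph{Upper bound for fixed $k$.} Here $\xi_1\approx\lam_1\approx\lam_k$. Let
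$T=\#\{i\le k:|X_i|\ge\xi_1\}$. The error in coordinate $i$ is at most
$|Z_i|+\xi_1I\{|X_i|<\xi_1\}$. The loss in the last $n-k$ coordinates is at most
\[
(1+\eps)^q\lam_1^qV+\sum_i|Z_i|^qI\{|Z_i|>(1+\eps)\lam_1\},
\]
and the sum has mean $o(1)$. Thus the risk is at most $\lam_k^q\{E(k-T+V)+o(1)\}$.

Since $\hat k\le k+V_k$, we have $V=V_T$ unless some $|X_i|$ with $i\le k$ lies in
$[\xi_{k+V_k},\xi_1)$. By \eqref{haz}, $\xi_1-\xi_j\le2(\log j)/\xi_1$. The event
$V_k=j$ requires $j$ noise coordinates above $\xi_{k+j}$, where at most $\alpha(k+j)$
are expected. So $V_k$ has exponential tails uniformly in $n$, by \eqref{chern}. By
independence,
\[
E(V-V_T)\le\frac{2k}{\xi_1}E\{V_k\log(k+V_k)\}\to0 .
\]
Finally, $T$ is independent of $(V_t)$, so $E(k-T+V_T)\le\max_t(k-t+EV_t)$. By
\eqref{EV}, the right side tends to $k\max(1,\gamma_0)+\alpha/(1-\alpha)^2$. \qed

\pf{Corollary \ref{cor-pen}}
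Let $\bar k=\lfloor n/40\rfloor$, and let $t_k^2$ be the increment of $2k\log(n/k)$ from
$k-1$ to $k$. For $k\le\bar k$ the $t_k$ are decreasing, and
$2\log(n/k)-2\le t_k^2\le2\log(n/k)$. Take
\[
\alpha(u)=e\Big[\pi\big\{\log\max(1/u,40)-1\big\}\Big]^{-1/2}.
\]
This function satisfies the conditions of Section \ref{sub-def}, with $\alpha(1)<0.94$
and $\alpha_0=0$. Since $Q(t)\le2\varphi(t)/t$, we have $t_k\ge\xi_k$ for $k\le\bar k$.
Also $\xi_k\le A+\lam_{k+1}$ for all $k$, with a numerical constant $A$, so that
$\hxi\le\hzeta$.

Optimality of $\tilde k$ gives $|X|_{(\tilde k)}\ge t_{\tilde k}$ if $\tilde k\ge1$.
Hence $\tilde k\le\hat k$. If $\tilde k<\bar k$, it also gives
$|X|_{(\tilde k+1)}<t_{\tilde k+1}$ almost surely, so $\hat j\le\tilde k+1$. In this case
$\hbtheta=h_{\hlam}(\bX)$ with $\hlam=t_{\tilde k\vee1}$, and
$\hxi\le\hlam\le\lam_{\tilde k+1}\le\hzeta$. On the event $\{\tilde k=\bar k\}$ put
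$\hlam=\hxi$. Theorem \ref{th-minimax} applies to $h_{\hlam}(\bX)$ with $\Gamma=1$ and
$r_n=\alpha(1/n)\xi_1^q\asymp(\log n)^{(q-1)/2}$.

It remains to bound the loss of $\hbtheta$ on $\{\tilde k=\bar k\}$. This event is
contained in $\calE^c$, because $\xi_{\bar k}=O(1)$. Since $\rho<\bar k$, we have
$|\theta|_{(\bar k)}\le1$. On this event every error is therefore at most
$|Z_i|+|X|_{(\bar k)}\le1+2\max_j|Z_j|$. By Lemma \ref{lm-level} (i), its contribution to
the risk is $o(r_n)$. \qed

\pf{Lemma \ref{lm-dense}}
For measurable $g$, let $R_g(u)=E|z+g(u+z)|^q$ be the risk of the rule $x+g(x)$. For a
finite measure $G$ on $\real$, let $B(G)=\inf_g\int R_g\,dG$. Put $m_q=E|z|^q$.

\step{1} \emph{A countable family of rules.} Clipping $g$ to $[-K,K]$ does not increase
$|z+g|$ when $|z|\le K$, and it always leaves $|z+g|$ below the larger of its old value
and $|z|$. So clipping increases $R_g$ by at most $E|z|^qI\{|z|>K\}$. For fixed $K$, the
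functions
\[
R_g(u)=\int|x+g(x)-u|^q\varphi(x-u)\,dx,\qquad|g|\le K,
\]
are uniformly bounded and uniformly equicontinuous. It follows that $B$ is continuous
under weak convergence of finite measures. By dominated convergence, the infimum
defining $B$ may be restricted to bounded $g$ with compact support. For such $g$, $R_g$
is continuous on the compact space $\real\cup\{\infty\}$, with $R_g(\infty)=m_q$. By
separability, we can choose a sequence $g_1,g_2,\dots$ of such functions whose risks are
dense, in the supremum norm, among the risks of all of them.

\step{2} \emph{Comparison with the minimax risk.} We claim that if $J_n\to\infty$, then
uniformly in solid symmetric $\Theta$ and $\btheta\in\Theta$,
\begin{equation}\label{claim}
\min_{j\le J_n}\sum_iR_{g_j}(\theta_i)\le\scrR(\Theta)+o(n).
\end{equation}
It suffices to consider sequences $(\Theta,\btheta)$ along which the empirical
distribution of the $\theta_i$ converges weakly on $\real\cup\{\infty\}$. Write the limit
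as $G+w\delta_\infty$, with $G$ a measure on $\real$. By Step 1, the left side of
\eqref{claim} divided by $n$ has limit superior at most $B(G)+wm_q$.

For the right side, cut $[-K,K]$ into short open intervals $I_l$ whose endpoints are not
atoms of $G$. Let $u_l$ be the point of the closure of $I_l$ nearest to zero, and let
$H=(1-\eps)\sum_lG(I_l)\delta_{u_l}$. Let $U_K$ be the uniform distribution on $[-K,K]$.
Draw independently $\lfloor nH(\real)\rfloor$ means from $H/H(\real)$ and
$\lfloor(1-\eps)wn\rfloor$ means from $U_K$, and set the rest to zero.

By the law of large numbers, with probability tending to one the draws from each atom
$u_l$ are no more numerous than the $\theta_i$ in $I_l$. Eventually, the draws from
$U_K$ are no more numerous than the $\theta_i$ outside $[-K,K]$. So the random vector
belongs to $\Theta$ with probability tending to one. Under this prior, estimators may be
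clipped to $[-K,K]^n$, and the exceptional event then contributes $o(n)$ to the Bayes
risk. Therefore
\[
\liminf\scrR(\Theta)/n\ge B(H)+(1-\eps)wB(U_K).
\]
Since $\varphi$ is symmetric and unimodal, $d=x$ minimizes
$\int_{x-b}^{x+b}|d-u|^q\varphi(x-u)\,du$. Using this for $|x|\le K-b$ gives
$B(U_K)\ge(1-b/K)E|z|^qI\{|z|\le b\}$. Hence $\liminf_{K\to\infty}B(U_K)\ge m_q$. Let
$K\to\infty$ while the mesh and $\eps$ tend to zero. Then $H\to G$ weakly, and
\eqref{claim} follows.

\step{3} \emph{Selection from the data.} The function $R_{g_j}-m_q$ is continuous and
vanishes at infinity. So it is a uniform limit of real functions whose Fourier
transforms are smooth with compact support. Dividing the transform by $e^{-t^2/2}$ shows
that each such function is the convolution of $\varphi$ with a bounded function. Thus
for $j\le J$ there are bounded $f_{j,J}$ with
\[
\sup_u|Ef_{j,J}(u+z)-R_{g_j}(u)|\le1/J .
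\]
Let $j^*$ minimize $\sum_if_{j,J}(X_i)$ over $j\le J$, and put
$\check\theta_i=X_i+g_{j^*}(X_i)$. Each of the $2J$ sums $\sum_if_{j,J}(X_i)$ and
$\sum_i|Z_i+g_j(X_i)|^q$ has variance at most $n$ times a constant depending only on $J$
and $q$. Hence, with $K_J$ free of $n$ and $\btheta$,
\[
E\Big(\|\check\btheta-\btheta\|_q^q-\min_{j\le J}\sum_iR_{g_j}(\theta_i)\Big)_+
\le\frac{2n}J+K_J\sqrt n .
\]
Let $J=J_n\to\infty$ so slowly that $K_J\ll\sqrt n$ and
$\max_{j\le J}\sup_x|g_j(x)|\le\log n$, and apply \eqref{claim}. For the finitely many
$n$ for which this is impossible, take $\check\btheta=\bX$. \qed

\pf{Theorem \ref{th-range}}
(i) Let $L_1$ be the loss of soft thresholding at $\sqrt{1+\delta_n}\,\hxi$, with
$\alpha=1/2$ and $\delta_n=2\log(1/b_n)/\log n$. Then $r_n\ll b_n$ by \eqref{rn2}. Let
$L_2$ be the loss of $\check\btheta$ from Lemma \ref{lm-dense}. Put
\[
T=N(1)/n-Q(1),\qquad \gamma_n=\max\big\{n^{-1/4},\epsilon_n^{1/(2(q\vee1))}\big\}.
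\]
Our estimator is $\check\btheta$ if $T>2\gamma_n$, and the soft threshold estimator
otherwise.

Let $\btheta\in\Theta\in\scrC_n$ with $\scrR=\scrR(\Theta)\ge b_n$, and let $\bar T=ET$.
By Hoeffding's inequality, $P\{|T-\bar T|\ge\gamma_n\}\le2e^{-2\sqrt n}$. Both estimators
are within $O(\log n)$ of $\bX$ in each coordinate, so this event contributes $o(b_n)$
to the risk. The risk is therefore at most
\begin{equation}\label{hyb}
\scrR+I\{\bar T\ge\gamma_n\}E(L_2-\scrR)_++I\{\bar T\le3\gamma_n\}E(L_1-\scrR)_++o(b_n).
\end{equation}
Here $\bar T=n^{-1}\sum_i\phi(\theta_i)$, where $\phi(u)=P\{|u+z|\ge1\}-Q(1)$ is strictly
increasing in $|u|$ and $0\le\phi(u)\le|u|\wedge1$.

If $\bar T\ge\gamma_n$, Lemma \ref{lm-lower} (i) and Jensen's inequality give
$\scrR\ge c_qn\gamma_n^{q\vee1}\ge c_qn\sqrt{\epsilon_n}$. By Lemma \ref{lm-dense}, the
second term in \eqref{hyb} is $o(\scrR)$.

If $\bar T\le3\gamma_n$, then $\rho\ll n$ by Lemma \ref{lm-rho} (iii), and
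$\rho\le(1+o(1))\scrR$ by Lemma \ref{lm-lower} (ii). By Theorem \ref{th-oracle} and
Lemma \ref{lm-soft}, for every $\eps>0$,
\[
E(L_1-\rho)_+=EL_1-\rho+E(\rho-L_1)_+\le(\eps+o(1))\rho+Mr_n .
\]
So the third term in \eqref{hyb} is also $o(\scrR)$. All these bounds are uniform, which
proves \eqref{full}.

(ii) We use a two-point argument of the constrained risk type \cite{BL}. If
$E_{\boldsymbol 0}\|\hbtheta\|_q^q=O(n^{-c})$, some coordinate $i$ has
$P_{\boldsymbol 0}\{|\htheta_i|\ge1\}=O(n^{-1-c})$. Fix $0<c'<c$. Let $\btheta$ have
$i$-th entry $\nu=\sqrt{2(1+c')\log n}$ and all other entries zero. By the
Neyman--Pearson lemma,
\[
P_{\btheta}\{|\htheta_i|\ge1\}\le\Phi\Big(\nu-(1-o(1))\sqrt{2(1+c)\log n}\Big)\to0 .
\]
The risk at $\btheta$ is then at least $(1-o(1))\nu^q$. Since
$\scrR(\Theta_{0,1})\approx(2\log n)^{q/2}$, letting $c'\uparrow c$ proves the stated
inequality.

If $\log(1/b_n)\ll\log n$ fails, then $b_n\le n^{-c}$ along a subsequence for some
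$c>0$. Take $p=q$ if $q\ge1$ and $p=p_0$ otherwise. Consider the ball
$\{\|\btheta\|_p\le v\}$ with $c_qv^q=n^{-c}$. Its minimax risk is at least $n^{-c}$ by
Lemma \ref{lm-lower} (i), and at most $v^q$ by the zero estimator. Adaptation in this
ball forces $E_{\boldsymbol 0}\|\hbtheta\|_q^q=O(n^{-c})$, which rules out adaptation in
$\Theta_{0,1}$.

(iii) Let $a_1=n^{-1}$ and $a_2=n^{-2/3}$. The cube $[-a_j,a_j]^n$ has minimax risk
between $c_qna_j^q$ and $na_j^q$, which tends to infinity because $q<1$. Suppose
$\hbtheta$ is asymptotically minimax in the smaller cube. Then
$E_{\boldsymbol 0}\|\hbtheta\|_q^q\ll na_2^q$. At $\btheta=(a_2,\dots,a_2)$, the total
variation distance between $P_{\btheta}$ and $P_{\boldsymbol 0}$ tends to zero, since
$na_2^2\to0$. As $\|\hbtheta-\btheta\|_q^q\ge na_2^q-\|\hbtheta\|_q^q$, the risk at this
$\btheta$ is at least $(1-o(1))na_2^q$.

On the other hand, let $Q(t_0)=1/2$. In the larger cube, the estimator
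$a_2\,\sgn(X_i)I\{|X_i|>t_0\}$ has maximum risk $(c^*+o(1))na_2^q$, where
\[
c^*=\max_{|u|\le1}\Big\{\frac{|u|^q}2+\frac{(1-u)^q+(1+u)^q}4\Big\}.
\]
Strict concavity of $x^q$ gives $c^*<1$. Thus $\hbtheta$ is not asymptotically minimax
in the larger cube. \qed

\end{document}
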